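\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[The refined Viehweg-Zuo theorem]{The refined Viehweg-Zuo theorem by
  descent from the Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

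\begin{document}

\begin{abstract}
  Take a non-isotrivial smooth family of canonically polarized manifolds. By a
  theorem of Viehweg and Zuo, some symmetric power of the logarithmic
  cotangent sheaf of the base contains a line bundle whose Kodaira-Iitaka
  dimension bounds the variation from above. Jabbusch and Kebekus analyzed the
  construction behind this theorem and proved that the line bundle can be
  chosen to consist of differentials that come generically from the coarse
  moduli space. We give a short proof of their refinement that does not look
  at the construction at all: apply the unrefined theorem on the Hilbert
  scheme, and descend along the projective frame bundle. The descent works
  because $\PGL_N$ is an image of affine space.

  As a by-product, the differentials obtained are compatible with every base
  change that preserves the variation.
\end{abstract}

\maketitle
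\tableofcontents

\section{Introduction and statement of main result}

\subsection{Introduction}

All varieties are complex and irreducible. Let $Y^\circ$ be a smooth
quasi-projective variety, and let $f^\circ : X^\circ \to Y^\circ$ be a
non-isotrivial smooth projective family of canonically polarized manifolds.
Write $\mu : Y^\circ \to \mathfrak M$ for its map to the coarse moduli space,
\cite[Thm.~1.11]{V95}. The variation $\Var(f^\circ)$ is the dimension of
$\mu(Y^\circ)$. Let $Y$ be any \emph{snc compactification} of $Y^\circ$, that
is, a smooth projective compactification whose boundary $D$ is a simple normal
crossing divisor.

Our point of departure is the following theorem. We state it with a different
name for the base, because it will not be applied to $Y^\circ$.

\begin{thm}[{Viehweg-Zuo, \cite[Thm.~1.4(i)]{VZ02}}]\label{thm:VZ}
  Let $u$ be a non-isotrivial smooth projective family of canonically
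  polarized manifolds over a smooth quasi-projective variety $W$, and let
  $\overline W$ be an snc compactification with boundary $\partial W$. Then,
  for some $k>0$, the sheaf $\Sym^k \Omega^1_{\overline W}(\log \partial W)$
  has an invertible subsheaf $\sL$ with $\kappa(\sL) \geq \Var(u)$. \qed
\end{thm}

Theorem~\ref{thm:VZ} does not say how $\sL$ is positioned relative to the
moduli map. For instance, let $W = C_1 \times C_2$ be a product of projective
curves of genus at least two, with a family pulled back from $C_1$. Then $\sL
= \pr_2^*\Omega^1_{C_2}$ satisfies the conclusion and is unrelated to the
family. Jabbusch and Kebekus \cite{JK11a} proved that one can always choose a
sheaf that comes generically from $\mathfrak M$. This refinement enters the
proof of Campana's isotriviality conjecture, see \cite{JK11b} for bases of
dimension at most three and \cite{Taji16} for the general case. The purpose of
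this note is to give it a simpler proof.

The argument of \cite{JK11a} reopens the proof of Theorem~\ref{thm:VZ}. It
sets up the Higgs sheaf of Viehweg and Zuo, and quotes the symmetry of the
iterated Higgs field and the negativity of its kernels, \cite[Lem.~4.6 and
Claim~4.8]{VZ02}. It then compares Higgs fields under base change, and reaches
a family of maximal variation by means of a family over a finite cover of
$\mathfrak M$ and a scheme of isomorphisms. The comparison can be shortened by
viewing the Higgs field as cup product with the Kodaira-Spencer class, but the
Higgs sheaf and its negativity properties are then still needed. The survey
\cite{Keb13} likewise relies on the construction, and the generalization by
Wei and Wu \cite[Thm.~1.0.6]{WW20} uses a version of it built on Hodge
modules.

The proof below needs no Higgs sheaves, Kodaira-Spencer maps or covers of the
moduli space, and it never compactifies a family. We do not reprove
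Theorem~\ref{thm:VZ}. Its bare statement, which is a consequence of the two
results quoted in \cite{JK11a}, is all that we take from \cite{VZ02}.

\subsection{Statement of the main result}

The differentials that come from $\mathfrak M$ are collected in the following
sheaf, introduced in \cite[Notation~1.2]{JK11a}.

\begin{notation}\label{not:B}
  Let $\sB \subseteq \Omega^1_Y(\log D)$ be the saturated subsheaf that agrees
  with the image of $d\mu : \mu^*\Omega^1_{\mathfrak M} \to
  \Omega^1_{Y^\circ}$ on a dense open subset of $Y^\circ$.
\end{notation}

\begin{rem}\label{rem:sym}
  As in \cite[Sect.~1]{VZ02}, symmetric powers of a torsion free sheaf are
  formed where the sheaf is locally free and then extended reflexively. This
  convention is implicit in \cite{JK11a}, where the subsheaf is extended
  across a set of codimension two, and explicit in \cite{WW20}. Since $\sB$ is
  a subbundle away from codimension two, $\Sym^m \sB$ consists of those local
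  sections of $\Sym^m \Omega^1_Y(\log D)$ that lie in $\Sym^m \sB$ on a dense
  open set.
\end{rem}

\begin{thm}[{Refined Viehweg-Zuo theorem, \cite[Thm.~1.4]{JK11a}}]\label{thm:main}
  For some $m>0$, the sheaf $\Sym^m \sB$ has an invertible subsheaf $\sA$ with
  $\kappa(\sA) \geq \Var(f^\circ)$.
\end{thm}

\subsection{Outline of the paper}

The pluricanonical models of the fibers of $f^\circ$ sweep out a subvariety
$H$ of a Hilbert scheme, and Theorem~\ref{thm:VZ} provides differentials on a
resolution of $H$. We pull these back to the $\PGL_N$-bundle of pluricanonical
frames over $Y^\circ$. Section~\ref{sec:log} shows that every logarithmic
symmetric differential on such a bundle descends to the base. Isomorphic
fibers have the same pluricanonical models, and this forces the descended
differentials into $\Sym^m\sB$. The details are given in
Section~\ref{sec:proof}. Section~\ref{sec:bc} records what the argument says
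about base change.

\subsection*{Acknowledgments}

Several ingredients are borrowed. Passing to the Hilbert scheme through a
frame bundle is standard in the construction of moduli spaces, see \cite{V95}.
That a factor $\bA^1$ contributes no logarithmic differentials is the idea
behind the cancellation theorem of Iitaka and Fujita \cite{IF77}, and
Proposition~\ref{prop:descent} is an easy relative form of the vanishing of
logarithmic tensors on $\bA^1$-connected varieties, for which see Chen and Zhu
\cite{CZ14}. We have not seen these ideas used to deduce
Theorem~\ref{thm:main} from Theorem~\ref{thm:VZ}.

\section{Review of logarithmic symmetric differentials}
\label{sec:log}

\subsection{Setup of notation}

In this section, $U$, $V$ and $P$ are smooth quasi-projective varieties. Given
an snc compactification $\overline V$ with boundary $\partial V$, put
$$
S^m(V) := H^0\bigl(\overline V,\, \Sym^m \Omega^1_{\overline V}(\log \partial
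V)\bigr) \subseteq H^0\bigl(V,\, \Sym^m \Omega^1_V\bigr).
$$
We refer to symmetric differentials simply as \emph{forms}.

\subsection{Two standard facts}

For background see \cite[Ch.~11]{Iit82}. We include the short proofs.

\begin{fact}[Pull-back]\label{fact:pb}
  For any morphism $\varphi : U \to V$, pull-back of forms maps $S^m(V)$ to
  $S^m(U)$. It is injective if $\varphi$ is dominant. In particular, $S^m(V)$
  is independent of the compactification.
\end{fact}

\begin{proof}
  The rational map $\overline U \dashrightarrow \overline V$ is a morphism
  away from codimension two. Where it is defined, a local equation $z$ of a
  component of $\partial V$ pulls back to a unit times a monomial in the
  equations of $\partial U$, so $dz/z$ pulls back to a logarithmic form.
  Sections of a locally free sheaf extend across codimension two, which gives
  the first claim. The second follows from generic smoothness, and the third
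  by taking $\varphi$ to be the identity.
\end{proof}

\begin{fact}[Extension]\label{fact:ext}
  Let $U \subseteq V$ be open and dense. If $\sigma \in S^m(U)$ has no pole
  along any prime divisor of $V$, then $\sigma \in S^m(V)$.
\end{fact}

\begin{proof}
  Choose $\overline U$ so that the inclusion extends to a birational morphism
  $\overline U \to \overline V$. Over a neighborhood of the generic point of
  any component of $\partial V$, this is an isomorphism that identifies the
  boundaries. So $\sigma$ is a section of $\Sym^m \Omega^1_{\overline V}(\log
  \partial V)$ away from codimension two, and hence everywhere.
\end{proof}

\subsection{Descent along frame bundles}

\begin{prop}[Descent]\label{prop:descent}
  If $\pi : P \to V$ is a Zariski locally trivial bundle with fiber $\PGL_N$,
  then $\pi^* : S^m(V) \to S^m(P)$ is bijective.
\end{prop}

\begin{proof}
  For any $U$, compactify $U \times \bA^1$ by $\overline U \times \bP^1$. The
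  logarithmic cotangent sheaf is
  $$
  \pr_1^* \Omega^1_{\overline U}(\log \partial U) \oplus \pr_2^*
  \sO_{\bP^1}(-1).
  $$
  In its $m$-th symmetric power, a summand involving the second term restricts
  on each $\bP^1$ to a sum of negative line bundles, and so has no sections.
  Thus $S^m(U \times \bA^1) = S^m(U)$, and by induction $S^m(U \times \bA^r) =
  S^m(U)$ for all $r$.

  By Gaussian elimination, every $N \times N$ matrix of determinant one is a
  product of a bounded number of elementary matrices $1 + tE_{ij}$, $i \neq
  j$. A sufficiently long product of such matrices, running cyclically through
  all pairs $(i,j)$ with independent parameters $t$, therefore defines a
  surjective morphism $\bA^r \to \PGL_N$. Fact~\ref{fact:pb} gives injections
  $$
  S^m(U) \hookrightarrow S^m(U \times \PGL_N) \hookrightarrow S^m(U \times
  \bA^r)
  $$
  whose composition is bijective. This settles the case of a trivial bundle.

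  In general, let $\tau \in S^m(P)$. Over each trivializing open set $U
  \subseteq V$ we have $\tau = \pi^*\sigma_U$ for a unique $\sigma_U \in
  S^m(U)$. By uniqueness, the $\sigma_U$ glue to a regular form on $V$. It
  lies in $S^m(V)$ by Fact~\ref{fact:ext}.
\end{proof}

\section{Proof of Theorem~\ref*{thm:main}}
\label{sec:proof}

\subsection{Setup and the auxiliary family}

Set $v := \Var(f^\circ)$, and write $X_y$ for the fiber over $y \in Y^\circ$.
Choose $\nu$ such that $\omega_{X_y}^{\otimes \nu}$ is very ample and without
higher cohomology for all $y$. Then $f^\circ_*
\omega_{X^\circ/Y^\circ}^{\otimes \nu}$ is locally free, say of rank $N$, and
commutes with base change. Let $\pi : P \to Y^\circ$ be its projective frame
bundle. This is a smooth quasi-projective variety and a Zariski locally
trivial $\PGL_N$-bundle. A point over $y$ is a basis of $H^0(X_y,
\omega_{X_y}^{\otimes \nu})$, up to a common scalar.

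The tautological basis embeds $X^\circ \times_{Y^\circ} P$ into $\bP^{N-1}
\times P$. This defines a morphism $h$ from $P$ to the open part of the
Hilbert scheme of $\bP^{N-1}$ that parametrizes connected manifolds with ample
canonical bundle. Let $H$ be the reduced closure of $h(P)$ in that open part.
An isomorphism between two fibers carries pluricanonical bases to
pluricanonical bases, and corresponding bases give the same image in
$\bP^{N-1}$. Hence
\begin{equation}\label{eq:models}
  \mu(y) = \mu(y') \quad \Longrightarrow \quad h\bigl(\pi^{-1}(y)\bigr) =
  h\bigl(\pi^{-1}(y')\bigr).
\end{equation}

Let $q : H \to \mathfrak M$ be the moduli map of the universal family. Choose
a projective resolution $\rho : W \to H$ and a dense open set $H^\circ
\subseteq H$ over which $\rho$ is an isomorphism. We identify $H^\circ$ with
its preimage in $W$. With $g := \rho^{-1} \circ h$, we have a commutative
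diagram
$$
\xymatrix{
  && W \ar[d]^{\rho} \\
  P \ar@{-->}[urr]^{g} \ar[rr]_{h} \ar[d]_{\pi} && H \ar[d]^{q} \\
  Y^\circ \ar[rr]_{\mu} && \mathfrak M.}
$$
Since $\pi$, $h$ and $\rho$ are dominant, the images of $W$ and $Y^\circ$ in
$\mathfrak M$ have the same reduced closure $Z$. The pull-back of the
universal family to $W$ therefore has variation $v$.

\subsection{Construction of the forms}

Apply Theorem~\ref{thm:VZ} to the family over $W$. As $\kappa(\sL) \geq v$,
some power $\sL^{\otimes l}$ has $v+1$ non-zero sections whose ratios to the
first one are algebraically independent. Put $m := kl$. Multiplication embeds
$\sL^{\otimes l}$ into $\Sym^m \Omega^1_{\overline W}(\log \partial W)$, so we
obtain non-zero forms
$$
\alpha_0, \dots, \alpha_v \in S^m(W), \qquad \alpha_i = \varphi_i \cdot
\alpha_0,
$$
with $\varphi_1, \dots, \varphi_v \in \bC(W)$ algebraically independent.

Since $P$ is smooth and $\rho$ is proper, the valuative criterion shows that
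$g$ is a morphism away from a set of codimension two in $P$. By
Facts~\ref{fact:pb} and \ref{fact:ext}, the $g^*\alpha_i$ are non-zero
elements of $S^m(P)$. Proposition~\ref{prop:descent} now yields non-zero forms
$\sigma_0, \dots, \sigma_v \in S^m(Y^\circ)$, characterized by
\begin{equation}\label{eq:sigma}
  \pi^*\sigma_i = h^*\alpha_i \quad \text{on } h^{-1}(H^\circ).
\end{equation}
We have $\pi^*\sigma_i = g^*\varphi_i \cdot \pi^*\sigma_0$. Comparing
coefficients in a local frame of $\Sym^m\Omega^1_{Y^\circ}$ shows that
$g^*\varphi_i = \pi^*\psi_i$ for some $\psi_i \in \bC(Y)$. As $g$ is dominant,
it follows that
\begin{equation}\label{eq:ratios}
  \sigma_i = \psi_i \cdot \sigma_0, \quad \text{with } \psi_1, \dots, \psi_v
  \text{ algebraically independent.}
\end{equation}

\subsection{The forms come from the moduli space}

\begin{prop}\label{prop:inB}
  The form $\sigma_0$ lies in $\Sym^m \sB$ on a dense open subset of $Y$.
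\end{prop}

\begin{proof}
  Choose a dense open set $Y' \subseteq \pi\bigl(h^{-1}(H^\circ)\bigr)$ on
  which $\mu$ is a smooth morphism to the smooth locus of $Z$. Let $F$ be any
  non-empty fiber of $\mu|_{Y'}$. At a point $y \in F$, the fiber of $\sB$ is
  the annihilator of $T_yF$. Viewing $\sigma_0$ as a homogeneous polynomial on
  $T_yY$, we therefore have to show that
  \begin{equation}\label{eq:inv}
    \sigma_0(\eta + \xi) = \sigma_0(\eta) \quad \text{for all } \eta \in T_yY,
    \ \xi \in T_yF.
  \end{equation}
  By continuity, it is enough to do so for $y$ in a dense subset of $F$.

  By the choice of $Y'$, there is a point $t \in H^\circ \cap
  h\bigl(\pi^{-1}(F)\bigr)$. By~\eqref{eq:models}, the reduced scheme $Q :=
  \bigl(h^{-1}(t) \cap \pi^{-1}(F)\bigr)_{\rm red}$ surjects onto $F$. Generic
  smoothness gives, for $y$ in a dense subset of $F$, a smooth point $p \in Q$
  over $y$ such that $d\pi : T_pQ \to T_yF$ is onto. Lift $\xi$ to $\tilde\xi
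  \in T_pQ$ and $\eta$ to $\tilde\eta \in T_pP$. Since $h$ is constant on $Q$,
  we have $dh(\tilde\xi) = 0$, and \eqref{eq:sigma} gives
  \[
  \sigma_0(\eta + \xi) = \alpha_0\bigl(dh(\tilde\eta + \tilde\xi)\bigr) =
  \alpha_0\bigl(dh(\tilde\eta)\bigr) = \sigma_0(\eta). \qedhere
  \]
\end{proof}

\subsection{End of proof of Theorem~\ref*{thm:main}}

Let $\sA$ be the saturation of $\sO_Y \cdot \sigma_0$ in $\Sym^m
\Omega^1_Y(\log D)$. It is reflexive of rank one, hence invertible because $Y$
is smooth, \cite[Props.~1.1 and 1.9]{Ha80}. By~\eqref{eq:ratios}, all
$\sigma_i$ are sections of $\sA$, and they define a dominant rational map $Y
\dashrightarrow \bP^v$. Thus $\kappa(\sA) \geq v$. Finally, $\sA \subseteq
\Sym^m \sB$ by Proposition~\ref{prop:inB} and Remark~\ref{rem:sym}. \qed

\section{Application of the proof to base change}
\label{sec:bc}

The behavior of Viehweg-Zuo sheaves under base change is raised as an open
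point in the introduction of \cite{JK11a}. For the forms of
Section~\ref{sec:proof} it is easy to describe, as long as the variation does
not drop. The base change need not be dominant.

\begin{cor}[Compatibility with base change]
  Let $\gamma : Y_1^\circ \to Y^\circ$ be a morphism from a smooth
  quasi-projective variety such that the pulled-back family has variation $v$.
  Let $Y_1$ be an snc compactification of $Y_1^\circ$ with boundary $D_1$.
  Then $\gamma^*\sigma_0, \dots, \gamma^*\sigma_v$ generate a subsheaf of rank
  one in $\Sym^m \Omega^1_{Y_1}(\log D_1)$, and its saturation satisfies the
  conclusion of Theorem~\ref{thm:main} for the pulled-back family.
\end{cor}

\begin{proof}
  The frame bundle of the new family is $P_1 := P \times_{Y^\circ} Y_1^\circ$,
  and its map $h_1$ to the Hilbert scheme is the composition $P_1 \to P \to
  H$. By~\eqref{eq:models},
  $$
  h_1(P_1) = h(P) \cap q^{-1}\bigl(\mu(\gamma(Y_1^\circ))\bigr).
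  $$
  The constructible set $\mu(\gamma(Y_1^\circ))$ has dimension $v$, so it
  contains a dense open subset of $Z$. Hence $h_1(P_1)$ is dense in $H$, and
  Section~\ref{sec:proof} applies to the new family with the same $H$, $W$ and
  $\alpha_i$. Pulling \eqref{eq:sigma} back to $P_1$ shows that the forms it
  produces are the $\gamma^*\sigma_i$.
\end{proof}

\end{document}
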